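\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Growth of triple point numbers and lengths of 3-cocycles]{The growth of the triple point numbers of twist-spun knots and of the lengths of the Mochizuki 3-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the triple point number of the $n$-twist-spun $(p,q)$-torus knot, $p<q$, is asymptotic to $2nq(p-1)^{2}/p$ as $n,q\to\infty$.
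We also prove that the length of the Mochizuki 3-cocycle of the $N$-dihedral quandle has order $\log N$, while the triple point number of a 2-twist-spun 2-bridge knot has the order of the crossing number of that 2-bridge knot.
\end{abstract}

\maketitle

\section{Introduction}

The triple point number $t(F)$ of a surface knot $F\subset\R^{4}$ is the least number of triple points in a diagram of $F$.
Upper bounds are found by drawing diagrams.
For the $n$-twist-spin $\tau^{n}K$ of a classical knot $K$ with crossing number $c(K)$, Satoh's diagram \cite{Sat2002} gives
\begin{equation}\label{eq:satoh}
 t(\tau^{n}K)\leq 2n\,c(K),
\end{equation}
and Yashiro \cite{Yas2005} found better diagrams for special $K$.

Lower bounds are harder.
Kamada \cite{Kam1993} showed that $t$ is unbounded on $S^{2}$-knots, but sharp bounds have come from the lengths of quandle 3-cocycles.
Satoh and Shima obtained $t(\tau^{2}3_{1})=4$ and $t(\tau^{3}3_{1})=6$ in this way \cite{SS2004,SS2005}.
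Satoh \cite{Sat2016} proved that the Mochizuki 3-cocycle $\zeta_{5}$ has length eight, whence $t(\tau^{2}4_{1})=t(\tau^{2}5_{1})=8$.
Inoue \cite{Ino2025} proved the same for $\zeta_{7}$ and for a cocycle of the octahedral quandle, whence $t(\tau^{2}5_{2})=t(\tau^{4}3_{1})=8$.
Each of these proofs enumerates the short cycles of one finite quandle, and none gives a bound greater than eight.
The equality $t(\tau^{2k}3_{1})=4k$ is stated in \cite{Yas2018}, but its proof is called into question in \cite[Appendix A]{Ino2025}.

We replace enumeration by estimates which apply to whole families.
Let $T_{p,q}$ denote the $(p,q)$-torus knot, where $2\leq p<q$ are coprime.

\begin{theorem}\label{thm:torus}
Let $n\geq2$, and assume that $\kappa=1-\frac1p-\frac1q-\frac1n$ is positive.
Then
\[
 \frac{2n^{2}}{n-1}\,pq\,\kappa^{2}\;\leq\;t(\tau^{n}T_{p,q})\;\leq\;\frac{2nq(p-1)^{2}}{p}+C_{p}\,n,
\]
where $C_{p}$ depends only on $p$.
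\end{theorem}

\begin{theorem}\label{thm:length}
For every odd prime $N$, the length of the Mochizuki 3-cocycle of the $N$-dihedral quandle satisfies
\[
 \log_{2}N\leq l(\zeta_{N})\leq 12\log_{2}N+16.
\]
\end{theorem}

\begin{theorem}\label{thm:bridge}
There is a universal constant $C>0$ such that every non-trivial 2-bridge knot $K$ satisfies $c(K)/C\leq t(\tau^{2}K)\leq4c(K)$.
\end{theorem}

The two sides of Theorem \ref{thm:torus} have the same leading term, and we obtain the following consequences.

\begin{corollary}\label{cor:asymptotic}
As $\min\{n,q\}\to\infty$, uniformly in $p$, we have
\[
 t(\tau^{n}T_{p,q})=(1+o(1))\,\frac{2nq(p-1)^{2}}{p}.
\]
In particular, $t(\tau^{n}T_{2,q})\sim nq$, and the constant $2$ in \eqref{eq:satoh} is best possible.
\end{corollary}

\begin{corollary}\label{cor:all}
There is a universal constant $C>0$ such that
\[
 n\,c(K)/C\leq t(\tau^{n}K)\leq2n\,c(K)
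\]
for every non-trivial torus knot $K$ and every $n\geq2$.
For the trefoil and $n\geq7$, we have $t(\tau^{n}3_{1})\geq(n-6)^{2}/(3(n-1))$.
\end{corollary}

For $N=3$ and $5$, the length $l(\zeta_{N})$ equals $t(\tau^{2}T_{2,N})$.
Theorems \ref{thm:length} and \ref{thm:bridge} show that the former is exponentially smaller than the latter for large $N$.
Our results concern growth, and they give no new exact value of $t$.
In particular, we do not decide whether $t(\tau^{n}3_{1})=2n$ for all $n\geq2$.

Section \ref{sec:pre} recalls cocycles and their weights.
Section \ref{sec:tools} constructs our main tool, a bounded real 3-cocycle of an infinite quandle.
The lower bounds of the three theorems are established in Sections \ref{sec:torus}, \ref{sec:length} and \ref{sec:bridge}.
The last one rests on an estimate of $\rho$-invariants, whose proof occupies Section \ref{sec:rho}.
Section \ref{sec:upper} gives the upper bounds and completes the proofs.

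\section{Preliminaries}\label{sec:pre}

Our notation follows \cite{Ino2025}, and \cite{Kam2017} is a general reference.
Let $X$ be a quandle with operation $(a,b)\mapsto a^{b}$.
It is \emph{connected} if the maps $x\mapsto x^{b}$ generate a transitive group.
The group $C^{Q}_{m}(X)$ is generated by $X^{m}$, where tuples with two equal consecutive entries are set to zero.
We need the boundary maps
\begin{align*}
 \partial(a,b,c)&=(a,c)-(a^{b},c)-(a,b)+(a^{c},b^{c}),\\
 \partial(a,b,c,d)&=(a,c,d)-(a^{b},c,d)-(a,b,d)+(a^{c},b^{c},d)+(a,b,c)-(a^{d},b^{d},c^{d}).
\end{align*}
The \emph{length} $l(\gamma)$ of a chain is the sum of the absolute values of its coefficients.

For each $X$-set $Y$ there is a similar complex generated by $Y\times X^{m}$, which projects to $C^{Q}_{\ast}(X)$.
For a 3-cocycle $\theta$, let $l(\theta,Y)$ be the least length of a 3-cycle of this complex on whose projection $\theta$ is non-zero, or $0$ if there is none.
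The \emph{length} $l(\theta)$ is the supremum of $l(\theta,Y)$ over all $Y$.
The one-point $X$-set gives the complex $C^{Q}_{\ast}(X)$ itself.

An $X$-colored diagram of an oriented surface knot $F$ determines a 3-cycle $\gamma$.
Each triple point contributes $\pm(a,b,c)$, the colors of its bottom, middle and top sheets facing the source region.
The value $\theta(\gamma)$ is called a \emph{weight} of $F$.
The set of weights does not depend on the diagram, whether or not $X$ is finite.
Hence every weight of $F$ is the value of $\theta$ on a 3-cycle of length at most $t(F)$.
Moreover, by \cite[Theorem 2.2]{Sat2016},
\begin{equation}\label{eq:length}
 l(\theta)\leq t(F)\quad\text{if $F$ has a non-zero weight.}
\end{equation}

Now take an $X$-colored diagram of an oriented classical knot $K$, and let $a$ be the color of one of its arcs.
A \emph{shadow coloring} assigns elements of $X$ to the regions so that $r$ becomes $r^{x}$ on crossing an arc of color $x$ in its normal direction.
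The color of one region may be chosen freely.
Put
\[
 U=\sum\varepsilon\,(r,x,y),\qquad O=\sum\varepsilon\,(x,y,a).
\]
The sums run over the crossings, $\varepsilon$ is the sign, and $r$, $x$, $y$ are the colors of the source region, the under-arc facing it, and the over-arc.

\begin{lemma}[Asami and Satoh \cite{AS2005}]\label{lem:AS}
Assume that $X$ is connected and that the $n$-th power of $x\mapsto x^{a}$ is the identity.
Then, for any shadow coloring and any 3-cocycle $\theta$, the knot $\tau^{n}K$ has the weight
\[
 \pm\Big(n\,\theta(U)-\sum_{k=0}^{n-1}\theta\big(O^{a^{k}}\big)\Big),
\]
where $a^{k}$ acts on all entries.
\end{lemma}

\begin{proof}
In Satoh's motion picture, each twist is performed by sweeping an end arc under the knotted part and back over it.
This gives the 3-cycle $\pm\sum_{k}(U-O)^{a^{k}}$, where the regions next to the end arc have color $a$ \cite{AS2005}.
The chain $U$ is a cycle, and $U-U^{a}$ is the boundary of $\sum\varepsilon(r,x,y,a)$.
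If $w$ is a second shadow coloring, then so is $r^{w}$, and
\[
 \partial\sum\varepsilon(r,w,x,y)=\sum\varepsilon(r,x,y)-\sum\varepsilon(r^{w},x,y).
\]
Since $X$ is connected, $\theta(U)$ is independent of the shadow coloring.
\end{proof}

For odd $N\geq3$, the \emph{dihedral quandle} $R_{N}$ is $\Z/N$ with $a^{b}=2b-a$.
Choose integer lifts $\hat x$ of the elements $x$ with $\widehat{-x}=-\hat x$, and set
\[
 \zeta_{N}(a,b,c)=(a-b)\,k(b,c)\in\Z/N,\qquad k(b,c)=\big(\hat b+\widehat{b^{c}}-2\hat c\big)/N.
\]
This is a 3-cocycle, because its value on $\partial(a,b,c,d)$ is $a-b$ times
\[
 2k(c,d)-k(b,d)-k(b^{c},d)+k(b,c)+k(b^{d},c^{d})=0.
\]
For prime $N$ we take $\hat x=x^{N}$ with $|x|<N/2$, which gives the \emph{Mochizuki 3-cocycle}.

\section{Tools}\label{sec:tools}

This section introduces a real 3-cocycle and bounds it.
Its shape is suggested by the chain map of Inoue and Kabaya \cite{IK2014}; compare also the area 2-cocycle in \cite{Ino2026}.
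It is meant to measure the Seifert volume of Brooks and Goldman \cite{BG1984}, although we will not use this interpretation.

Let $\HH$ be the hyperbolic upper half-plane, and $G$ the universal covering group of $\mathrm{Isom}^{+}(\HH)$, acting from the right.
For $g\in G$, let $\varphi_{g}:\HH\to\R$ be the argument of the complex derivative of $g$, chosen continuously in $g$ with $\varphi_{1}=0$.
The chain rule gives
\begin{equation}\label{eq:chain}
 \varphi_{gh}(x)=\varphi_{g}(x)+\varphi_{h}(x^{g}).
\end{equation}
Let $\beta\mapsto\mathrm{rot}(a,\beta)\in G$ be the one-parameter group of rotations about $a\in\HH$.
The element $z=\mathrm{rot}(a,2\pi)$ is central and independent of $a$, and $\varphi_{z}=2\pi$.
We have
\begin{equation}\label{eq:range}
 0<\varphi_{\mathrm{rot}(a,\beta)}<2\pi\qquad(0<\beta<2\pi).
\end{equation}
Indeed, conjugating by a real affine map, we may assume that $a=\sqrt{-1}$.
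The derivative at $x$ is then $(\cos\frac\beta2-x\sin\frac\beta2)^{-2}$, and the number in parentheses stays in the lower half-plane.

Fix $n\geq2$, and identify each point $b\in\HH$ with $\mathrm{rot}(b,2\pi/n)\in G$.
The point $b^{g}$ corresponds to $g^{-1}bg$, so the action $(a,b)\mapsto a^{b}$ makes $\HH$ a quandle, which we denote by $\HH_{n}$.
It is connected, since the group $\mathrm{Isom}^{+}(\HH)$ is simple.

Let $W(a,b,c)$ be the function on $\HH$, defined almost everywhere, which gives the winding number of the closed geodesic polygon $a\to b\to a^{b}\to c\to a$.
It is the difference of the signed characteristic functions of the triangles $(a,b,c)$ and $(a^{b},b,c)$.
Integrating with respect to hyperbolic area, define
\[
 \theta_{n}(a,b,c)=\int_{\HH}W(a,b,c)\,(\varphi_{c}-\pi).
\]

\begin{proposition}\label{prop:cocycle}
The function $\theta_{n}$ is a 3-cocycle of $\HH_{n}$, and $|\theta_{n}|\leq2\pi^{2}(n-1)/n$.
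\end{proposition}

\begin{proof}
If $a=b$ or $b=c$, then $W(a,b,c)=0$.
Since $d\cdot c^{d}=c\cdot d$ in $G$, the formula \eqref{eq:chain} gives $\varphi_{c}(x)-\varphi_{c^{d}}(x^{d})=\varphi_{d}(x)-\varphi_{d}(x^{c})$.
As isometries preserve area,
\[
 \theta_{n}(a,b,c)-\theta_{n}(a^{d},b^{d},c^{d})=\int_{\HH}\big(W(a,b,c)-W(a^{c},b^{c},c)\big)(\varphi_{d}-\pi).
\]
Thus $\theta_{n}(\partial(a,b,c,d))$ is the integral of $\varphi_{d}-\pi$ against
\[
 W(a,c,d)-W(a^{b},c,d)-W(a,b,d)+W(a^{c},b^{c},d)+W(a,b,c)-W(a^{c},b^{c},c).
\]
The oriented sides of these six quadrilaterals cancel in pairs, because $(a^{c})^{b^{c}}=(a^{b})^{c}$.
Hence this function vanishes, and $\theta_{n}$ is a cocycle.

Suppose that $a\neq b\neq c$.
Let $\psi,\psi'\in[0,\pi]$ be the angles at $b$ of the triangles $(a,b,c)$ and $(a^{b},b,c)$.
The directions from $b$ to $a$ and to $a^{b}$ make the angle $2\pi/n$, so $\psi+\psi'\geq2\pi/n$.
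The two areas therefore add up to at most $(\pi-\psi)+(\pi-\psi')\leq2\pi(n-1)/n$.
Finally, $|\varphi_{c}-\pi|<\pi$ by \eqref{eq:range}.
\end{proof}

\section{A lower bound for twist-spun torus knots}\label{sec:torus}

We now evaluate $\theta_{n}$ on a coloring which comes from a triangle group.

\begin{theorem}\label{thm:weight}
If $\kappa>0$, then $\tau^{n}T_{p,q}$ has the weight $\pm4\pi^{2}npq\kappa^{2}$ with respect to $\theta_{n}$.
Consequently, $t(\tau^{n}T_{p,q})\geq2n^{2}pq\kappa^{2}/(n-1)$.
\end{theorem}

Take a triangle with vertices $y,o,o'$ and respective angles $\pi/n,\pi/q,\pi/p$.
Its area is $\pi\kappa$.
For one of its two possible orientations, the product of the rotations about $y,o,o'$ through twice these angles is the identity of $\HH$, as is seen by writing each rotation as a product of two reflections.
In $G$ this product is $z$, as is seen by shrinking the triangle to a point.
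Hence
\[
 R=\mathrm{rot}(o,2\pi/q)\quad\text{and}\quad S=\mathrm{rot}(o',2\pi-2\pi/p)
\]
satisfy
\begin{equation}\label{eq:relations}
 yR=S,\qquad R^{q}=z,\qquad S^{p}=z^{p-1}.
\end{equation}
For $j\in\Z/p$, put $x_{j}=y^{S^{j}}$ and $r_{j}=o^{S^{j}}$.
By \eqref{eq:relations},
\begin{equation}\label{eq:colors}
 x_{j}^{\,y}=x_{j+1}^{\,R^{-1}},\qquad r_{j-1}^{\,x_{j}}=o^{S^{-1}yS^{j}}=o^{R^{-1}S^{j}}=r_{j}.
\end{equation}

We draw $T_{p,q}$ as a closed $p$-braid made of $q$ equal blocks, in each of which the last strand passes over all the others.
The normals point toward the last strand.
Since mirror images do not affect the claim, we count the crossings as positive.
A block carries the colors $(x_{1},\dots,x_{p})$, where $x_{p}=y$, to
\[
 (y,x_{1}^{y},\dots,x_{p-1}^{y})=(x_{1},\dots,x_{p})^{R^{-1}}.
\]
As $R^{q}$ acts trivially, we get an $\HH_{n}$-coloring.
Give the color $o$ to the region on the source side of the first strand.
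By \eqref{eq:colors},
\[
 U=\sum_{i=0}^{q-1}\sum_{j=1}^{p-1}(r_{j-1},x_{j},y)^{R^{-i}}.
\]

Let $\Pi=\sum_{j=1}^{p-1}W(r_{j-1},x_{j},y)$.
This is the winding number function of the closed polygon $r_{0},x_{1},r_{1},\dots,r_{p-1},x_{p}$, so it is invariant under $S$.
Write $[a,b,c]$ for the signed area of a triangle.
Coning the polygon from $o'$, we find
\begin{equation}\label{eq:area}
 A:=\int_{\HH}\Pi=p\big([o',y,r_{0}]-[o',y,r_{-1}]\big)=\pm2\pi p\kappa.
\end{equation}
For the last equality, note that $r_{-1}=o^{S^{-1}}=o^{y^{-1}}$ differs from $r_{0}=o$ and has the same distances from $o'$ and $y$ as $o$ does.
It is therefore the mirror image of $o$ in the line $o'y$.

\begin{lemma}\label{lem:U}
We have $\theta_{n}(U)=qA\big(2\pi(1-\frac1p-\frac1q)-\pi\big)$.
\end{lemma}

\begin{proof}
Put $I(g)=\int\Pi\,\varphi_{g}$.
The invariance of $\Pi$ and \eqref{eq:chain} give $I(Sg)=I(S)+I(g)$.
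Hence \eqref{eq:relations} gives $I(S)=2\pi(1-\frac1p)A$ and $I(R^{-q})=-2\pi A$.
For $g=R^{-i}$ we have $g\cdot y^{g}=yg=SR^{-i-1}$, and so
\[
 \varphi_{y^{g}}(x^{g})=\varphi_{SR^{-i-1}}(x)-\varphi_{R^{-i}}(x).
\]
Thus the $i$-th block contributes $I(S)+I(R^{-i-1})-I(R^{-i})-\pi A$.
The sum over $i$ is $qI(S)+I(R^{-q})-q\pi A$.
\end{proof}

\begin{lemma}\label{lem:O}
We have $\sum_{k=0}^{n-1}\theta_{n}(O^{a^{k}})=(2\pi-n\pi)\,qA$.
\end{lemma}

\begin{proof}
Since $\sum_{k}\varphi_{a}(x^{a^{k}})=\varphi_{a^{n}}(x)=2\pi$, the left-hand side is $2\pi-n\pi$ times the integral of $\sum W(u,v,a)$.
Here $(u,v)$ runs over the pairs of under- and over-colors of the crossings.
In this sum the sides ending at $a$ cancel, because the colors $u^{v}$ are a permutation of the colors $u$.
We may thus replace $a$ by $o$.
Then all $q$ blocks contribute equally, and each contributes
\[
 \sum_{j\in\Z/p}\big([x_{j},y,o]-[x_{j}^{y},y,o]\big)=\sum_{j\in\Z/p}\big([x_{j},y,r_{0}]-[x_{j},y,r_{-1}]\big),
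\]
where the term $j=0$ is zero.
Substitute $[x_{j},y,r]=[o',y,r]-[o',x_{j},r]+[o',x_{j},y]$.
Applying $S$ shows that $\sum_{j}[o',x_{j},r_{-1}]=\sum_{j}[o',x_{j},r_{0}]$.
What remains is $A$, by \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
By Lemmas \ref{lem:AS}, \ref{lem:U} and \ref{lem:O}, we have the weight $\pm2\pi nqA\kappa=\pm4\pi^{2}npq\kappa^{2}$.
It is the value of $\theta_{n}$ on a cycle of length at most $t(\tau^{n}T_{p,q})$, so Proposition \ref{prop:cocycle} gives the inequality.
\end{proof}

\section{A lower bound of the length of the Mochizuki 3-cocycle}\label{sec:length}

For dihedral quandles, a bound on determinants takes the place of the bound on areas.
Throughout this section, $N\geq3$ is odd but not necessarily prime.

\begin{theorem}\label{thm:log}
If $\gamma$ is a 3-cycle of $R_{N}$ and $\zeta_{N}(\gamma)$ is a unit of $\Z/N$, then $l(\gamma)\geq\log_{2}N$.
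\end{theorem}

\begin{proof}
Write $\gamma=\sum_{i=1}^{l}\varepsilon_{i}(a_{i},b_{i},c_{i})$ with $l=l(\gamma)$ and $\varepsilon_{i}=\pm1$.
Let $e_{x}$ $(x\in R_{N})$ be the standard row vectors, and put $\psi(x,y)=(x-y)e_{y}$ modulo $N$.
Then
\begin{equation}\label{eq:psi}
 \psi(\partial(a,b,c))=-(a-b)(e_{b}+e_{b^{c}}-2e_{c}).
\end{equation}
Let $M:\Z^{N}\to\Z^{l}$ be the matrix with rows $e_{b_{i}}+e_{b_{i}^{c_{i}}}-2e_{c_{i}}$, and let $w=(\varepsilon_{i}(a_{i}-b_{i}))_{i}$.
Since $\gamma$ is a cycle, \eqref{eq:psi} gives $wM\equiv0$.
So $w$ defines a homomorphism $\coker M\to\Z/N$.

The vector $k=(k(b_{i},c_{i}))_{i}$ is torsion in $\coker M$, since $Nk$ is the image of the vector of lifts.
Its value $w(k)=\zeta_{N}(\gamma)$ is a unit.
Hence the torsion subgroup of $\coker M$ has order at least $N$.
This order divides every minor of size $\operatorname{rank}M$.
Each row of $M$ is a sum of two vectors of the form $e_{x}-e_{y}$, and a matrix with rows of that form is totally unimodular.
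By multilinearity, every minor of $M$ has absolute value at most $2^{l}$.
\end{proof}

The next lemma supplies such cycles.
It is essentially known (see \cite{Iwa2005,Kab2012}), and we give a direct proof.

\begin{lemma}\label{lem:unit}
If the double branched cover of a knot $K$ has first homology $\Z/N$, then some weight of $\tau^{2}K$ with respect to $\zeta_{N}$ is a unit.
In particular, $t(\tau^{2}K)\geq\log_{2}N$.
\end{lemma}

\begin{proof}
Let $M$ now be the coloring matrix of a diagram of $K$, with rows indexed by crossings and columns by arcs.
Then $\coker M\cong\Z\oplus\Z/N$.
Choose a vector $k$ generating the torsion, and an integer vector $\xi$ with $M\xi=Nk$.
Modulo $N$, the vector $\xi$ is an $R_{N}$-coloring.
It is non-constant modulo each prime $\ell$ dividing $N$, since otherwise $(N/\ell)k$ would lie in the image of $M$.
Adding a constant, we may assume that some arc has color $a=0$.
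As $\zeta_{N}(x,y,0)=0$, Lemma \ref{lem:AS} gives the weight $\pm2\zeta_{N}(U)$.

Let $w$ be the vector with entry $\varepsilon(r-x)$ at each crossing.
The identity \eqref{eq:psi}, with the vectors $e$ now indexed by arcs, again gives $wM\equiv0$, and $w(k)=\zeta_{N}(U)$.
Adding $1$ to the color of a fixed region adds to $w$ a vector $v$ with entries $\pm1$.
This does not change $\zeta_{N}(U)$, so $v(k)=0$.

Suppose that $w(k)\equiv0$ modulo a prime $\ell$ dividing $N$, and work modulo $\ell$.
Both $w$ and $v\neq0$ factor through the quotient $\Z$ of $\coker M$.
Hence $w$ is a multiple of $v$, and for a suitable shadow coloring we have $r=x$ at every crossing.
To each edge of the diagram, assign the color of the region on its source side minus its own color.
This number is zero on both under-edges of a crossing, and is $r-y=r^{x}-y$ on both over-edges.
Following the knot, we see that it is zero everywhere.
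Then $x=y$ at every crossing, which is a contradiction.

The last claim follows from Theorem \ref{thm:log}.
\end{proof}

\section{A lower bound for 2-twist-spun 2-bridge knots}\label{sec:bridge}

We turn to the following theorem, for which Lemma \ref{lem:unit} is too weak when $K$ has long twist regions.

\begin{theorem}\label{thm:lower_bridge}
There is a universal constant $C$ such that $c(K)\leq C\,t(\tau^{2}K)$ for every non-trivial 2-bridge knot $K$.
\end{theorem}

For a closed oriented 3-manifold $M$ and a flat unitary line bundle $\chi$ on it, let $\rho(M,\chi)$ be the Atiyah--Patodi--Singer invariant.
It is the difference of the $\eta$-invariants of the twisted and untwisted odd signature operators.
We use two facts from \cite[Theorem 2.4 and Proposition 2.12]{APS1975}.
First, $\rho$ is independent of the metric, and
\begin{equation}\label{eq:APS}
 \rho(\partial Z,\chi)=\sign(Z)-\sign_{\chi}(Z)
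\end{equation}
whenever $\chi$ extends over the compact oriented 4-manifold $Z$.
Second, up to sign, the $\rho$-invariants of the lens space $L(N,Q)$ are
\begin{equation}\label{eq:lens}
 \rho_{k}=\frac2N\sum_{j=1}^{N-1}\cot\frac{\pi j}{N}\cot\frac{\pi jQ}{N}\sin^{2}\frac{\pi jk}{N}\qquad(k\in\Z/N).
\end{equation}

Ruberman \cite{Rub1983} studied such invariants of Seifert hypersurfaces, and Cha \cite{Cha2016} used their $L^{2}$ version to bound the complexity of 3-manifolds.
The next proposition carries Cha's idea over to triple points.
It is proved in Section \ref{sec:rho}.

\begin{proposition}\label{prop:rho}
There is a universal constant $C_{0}$ with the following property.
If $F$ is a fibered $S^{2}$-knot with closed fiber $M$, then $|\rho(M,\chi)|\leq C_{0}\,t(F)$ for every $\chi$.
\end{proposition}

Write $Q/N=[0;a_{1},\dots,a_{m}]$ as a continued fraction with positive $a_{i}$.
Lackenby and Purcell \cite{LP2024} showed that $\sum a_{i}$ governs the triangulation complexity of $L(N,Q)$.
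We detect the same sum with $\rho$, by a summation argument which goes back to Ostrowski \cite{Ost1922}.

\begin{lemma}\label{lem:lens}
We have $\max_{k}|\rho_{k}|\geq\frac18\sum_{i}a_{i}-2m-1$.
\end{lemma}

\begin{proof}
Put $\alpha=Q/N$.
Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ otherwise.
We have the identities
\begin{gather*}
 2\cot x\,\big(\sin^{2}(r+1)x-\sin^{2}rx\big)=\sin2(r+1)x+\sin2rx,\\
 \sum_{j=1}^{N-1}\cot\frac{\pi j}{N}\sin\frac{2\pi jk}{N}=-2N\saw{k/N}.
\end{gather*}
With \eqref{eq:lens}, they give $\rho_{(r+1)Q}-\rho_{rQ}=-2\saw{(r+1)\alpha}-2\saw{r\alpha}$.
Hence
\[
 |\rho_{rQ}|\geq4|s(r)|-1,\qquad\text{where }s(r)=\sum_{j=1}^{r}\saw{j\alpha}.
\]

Let $p_{i}/q_{i}$ be the convergents of $\alpha$, starting from $p_{0}/q_{0}=0/1$, and let $\delta_{i}=|q_{i}\alpha-p_{i}|$.
For $0\leq i<m$, the number $q_{i}\alpha-p_{i}$ has sign $(-1)^{i}$, and $q_{i}\delta_{i}\leq1/a_{i+1}$.
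Also, the $\delta_{i}$ decrease, and $a_{i+1}\delta_{i}=\delta_{i-1}-\delta_{i+1}$ for $0<i<m$.

Let $J$ be the set of indices $0\leq i<m$ of one parity, chosen so that $\sum_{i\in J}a_{i+1}\geq\frac12\sum_{i}a_{i}$.
Put $b_{i}=\max\{0,\lfloor a_{i+1}/4\rfloor-1\}$ and $r=\sum_{i\in J}b_{i}q_{i}$.
Divide $1,\dots,r$ into consecutive blocks, $b_{i}$ of length $q_{i}$ for each $i\in J$, beginning with the largest $i$.
Consider a block of length $q_{i}$ preceded by $b<b_{i}$ others with the same index $i$.
Its $h$-th element $j$ satisfies $j\alpha\equiv hp_{i}/q_{i}+(-1)^{i}e_{h}\pmod1$, where
\[
 0<e_{h}=\frac{h\delta_{i}}{q_{i}}+b\delta_{i}+\sum_{i'\in J,\ i'>i}b_{i'}\delta_{i'}\leq(b+2)\delta_{i}\leq\frac1{4q_{i}}.
\]
Since $hp_{i}$ runs over all residues modulo $q_{i}$, the block contributes $-\frac12+\sum_{h}e_{h}\leq-\frac14$ to $(-1)^{i}s(r)$.
Therefore $4|s(r)|\geq\sum_{i\in J}b_{i}\geq\frac18\sum_{i}a_{i}-2m$.
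\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower_bridge}]
Let $L(N,Q)$ be the double branched cover of $K$, and put $t=t(\tau^{2}K)$.
The standard diagram of $K$ has $\sum a_{i}$ crossings.
By Zeeman's theorem \cite{Zee1965}, $\tau^{2}K$ is fibered with closed fiber $L(N,Q)$.
Proposition \ref{prop:rho} and Lemma \ref{lem:lens} give $c(K)\leq8C_{0}t+16m+8$.
Since $q_{i+2}\geq2q_{i}$, we have $m\leq1+2\log_{2}N$.
Finally, $1\leq\log_{2}N\leq t$ by Lemma \ref{lem:unit}.
\end{proof}

\section{Proof of Proposition \ref{prop:rho}}\label{sec:rho}

A diagram with few triple points may still have many double curves and complicated sheets.
We show that these have little effect on $\rho$.
The first lemma is the line bundle version of the estimate of Cheeger and Gromov \cite{CG1985}.

\begin{lemma}\label{lem:CG}
If a closed oriented 3-manifold $M$ has a triangulation with $m$ tetrahedra, at most $d$ of which meet at any vertex, then $|\rho(M,\chi)|\leq C(d)\,m$ for every $\chi$.
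\end{lemma}

\begin{proof}
All constants below depend only on $d$.
The triangulation has finitely many local types.
Smoothing the piecewise Euclidean metric by fixed local models, we obtain a metric of volume at most $Cm$, with injectivity radius bounded below, and with the curvature and its derivatives bounded.
If $B_{\chi}$ and $B$ are the twisted and untwisted odd signature operators, then
\[
 \rho(M,\chi)=\frac1{\sqrt\pi}\int_{0}^{\infty}s^{-1/2}\big(\Tr B_{\chi}e^{-sB_{\chi}^{2}}-\Tr Be^{-sB^{2}}\big)\,ds.
\]
The part $s\geq1$ is at most $\Tr e^{-B_{\chi}^{2}}+\Tr e^{-B^{2}}$ in absolute value.

Each kernel on $M$ is the sum over $g\in\pi_{1}M$ of the translates of the kernel on the universal cover, multiplied by $\chi(g)$ or by $1$.
For $s\leq1$, bounded geometry gives the standard Gaussian bound $Cs^{-2}\exp(-\mathrm{dist}^{2}/Cs)$ for the kernels of $e^{-sB^{2}}$ and $Be^{-sB^{2}}$ on the cover.
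A ball of radius $r$ contains at most $Ce^{Cr}$ points of an orbit.
Hence the two heat traces are at most $Cm$.
In the part $s\leq1$, the terms with $g=1$ cancel.
In the other terms the distance is bounded below, so they contribute at most $Cm$.
\end{proof}

\begin{lemma}\label{lem:double}
Let a closed surface $\Sigma$ divide $M$ into $M_{0}$ and $M_{1}$, none of which need be connected, and let $\chi$ be trivialized over $M_{0}$.
Let $M'$ be the double of $M_{1}$, with the bundle $\chi'$ which is $\chi$ on one half and trivial on the other, glued by this trivialization.
Then $|\rho(M,\chi)-\rho(M',\chi')|\leq4b_{1}(\Sigma)$.
\end{lemma}

\begin{proof}
Let $M_{2}$ be the second half of $M'$.
Attach $M_{i}\times[0,1]$ $(i=0,1,2)$ to the product of $\Sigma$ and a hexagon along alternate sides.
The resulting 4-manifold $Z$ carries a flat bundle.
Its boundary consists of $M$, $-M'$, and $M_{0}\cup M_{2}$ with the trivial bundle.
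By the Mayer--Vietoris sequence, the image of $\bigoplus_{i}H_{2}(M_{i})$ has codimension at most $2b_{1}(\Sigma)$ in $H_{2}(Z)$, with twisted or untwisted complex coefficients.
This image comes from $\partial Z$, so it lies in the radical of the intersection form.
Now apply \eqref{eq:APS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rho}]
Let $D\subset\R^{3}$ be a diagram of $F$ with $t=t(F)$ triple points.

\smallskip\noindent\emph{Step 1: a Seifert hypersurface.}
We use a variant of the algorithm of Carter and Saito \cite{CS1997}.
A regular neighborhood $\mathcal N$ of the double point set consists of balls around the triple and branch points, and tubes along the double arcs and double circles.
Put $E=\mathcal N\times[-1,1]$.
We may assume that $F$ lies in $\R^{3}\times\{0\}$ outside $E$.
We may also assume that it is the product of a standard crossing with the core over each tube, and one of finitely many models over each ball.

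Let $\Omega$ be the closure of $\R^{3}\times[0,\infty)\setminus E$.
It is a half-space whose interior misses $F$.
We identify $\partial\Omega$ with $\R^{3}$ so that $\partial\Omega\cap E$ corresponds to $\mathcal N$.
Let $\Sigma_{0}\subset\partial\Omega\cap E$ be the oriented smoothing of $D\cap\mathcal N$.
It consists of two strips in each tube and, in each ball, of disjoint disks bounded by the smoothed curves on the boundary sphere.
Then $(D\setminus\mathcal N)\cup\Sigma_{0}$ is a closed oriented surface embedded in $\partial\Omega$.
Pushing the regions bounded by its components into $\Omega$ to different depths, we obtain an oriented 3-manifold $V_{0}\subset\Omega$ which it bounds.

The surface $(F\cap E)\cup-\Sigma_{0}$ bounds a 3-manifold $V_{1}\subset E$ as follows.
Over a tube, take the product of a half-twisted band with the core.
Over a ball, $F$ consists of disjoint disks in a 4-ball, and the bands and the disks of $\Sigma_{0}$ form a Seifert surface of their boundary link.
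The circle-valued map defining this surface extends over the exterior of the disks of $F$, and a regular preimage gives the required piece.
We fix one such piece, without closed components, for each model.

Thus $V=V_{0}\cup V_{1}$ is a connected Seifert hypersurface of $F$.
Put $\hat V=V\cup_{F}B^{3}$.
Surgery on $F$ in $S^{4}$ gives a manifold whose infinite cyclic cover is $M\times\R$, and $\hat V$ lifts to a hypersurface separating its ends.
We pull $\chi$ back by this lift.
The region between $\hat V$ and a distant fiber has zero twisted and untwisted intersection forms, since it lies in $M\times\R$.
By \eqref{eq:APS}, $|\rho(\hat V,\chi)|=|\rho(M,\chi)|$.

\smallskip\noindent\emph{Step 2: removing the parts without triple points.}
Since $F$ is a sphere, the circles $\partial\Sigma_{0}\subset F$ bound disjoint disks in $B^{3}$.
These disks cut $B^{3}$ into balls, each of which meets $F$ in a connected surface.
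Adding the balls to $V_{0}$ or $V_{1}$ accordingly, we obtain $\hat V=M_{0}\cup M_{1}$.
Such balls add no generators to fundamental groups.
Since the interior of $\Omega$ is contractible, $\chi$ is trivial on $V_{0}$, and hence on $M_{0}$.

A component $E'$ of $E$ without triple points is of one of two kinds.
\begin{itemize}
\item It lies over a double circle.
Then $\Sigma_{0}\cap E'$ consists of two annuli, each of which lies in $V_{0}$ and carries $\pi_{1}(V_{1}\cap E')$.
\item It lies over a double arc joining two branch points.
Then $\Sigma_{0}\cap E'$ consists of two disks.
The group $\pi_{1}(E'\setminus F)$ is generated by one meridian, and loops in the interior of $V$ have linking number zero with $F$.
So the loops of $V_{1}\cap E'$ are null-homotopic in the knot complement.
\end{itemize}
In both cases, the corresponding part of $M_{1}$ is bounded by spheres, and $\chi$ is trivial on it.
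Cut $\hat V$ along all these spheres and cap off with balls.
This does not change $\rho$, by \eqref{eq:APS} applied to a cobordism made of 3-handles.
The pieces split off have $\rho=0$.
We may therefore assume that every component of $E$ which contributes to $M_{1}$ contains a triple point.

\smallskip\noindent\emph{Step 3: counting.}
Now $V_{1}$ is assembled from the fixed models over at most $7t$ balls and $6t$ tubes.
It has a triangulation with $O(t)$ tetrahedra and universally bounded vertex degrees, in which $\partial\Sigma_{0}$ is a subcomplex.
From each ball which was added to $V_{1}$, remove a smaller ball and give it to $M_{0}$.
Then $M_{1}$ is $V_{1}$ with one 2-handle attached along each circle of $\partial\Sigma_{0}$.
A polygon with $k$ sides has a zigzag triangulation with $k-2$ triangles and bounded degrees.
Hence $M_{1}$ and its double also have triangulations with $O(t)$ tetrahedra and bounded degrees.
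In particular, $b_{1}(\partial M_{1})=O(t)$.
Lemmas \ref{lem:double} and \ref{lem:CG} now give $|\rho(\hat V,\chi)|=O(t)$, with a universal constant.
\end{proof}

\section{Upper bounds and proofs of the theorems}\label{sec:upper}

It remains to construct economical diagrams.
The first construction is in the spirit of Yashiro's improvement \cite{Yas2005} of \eqref{eq:satoh}, and we claim no novelty for it when $p=2$.

\begin{proposition}\label{prop:upper}
For all $n\geq1$, we have $t(\tau^{n}T_{p,q})\leq2n(p-1)^{2}\lfloor q/p\rfloor+C_{p}\,n$.
\end{proposition}

\begin{proof}
Write $q=pk+s$ with $0<s<p$.
Then $T_{p,q}$ is the closure of the braid $(\sigma_{1}\cdots\sigma_{p-1})^{s}$ followed by $k$ full twists.
Use cylindrical coordinates $(r,\psi,h)$ on $\R^{3}$, and place the braid $(\sigma_{1}\cdots\sigma_{p-1})^{s}$ in the cylinder $\{r\leq1,\ |h|\leq2\}$.
Put its first top and bottom ends at the centers of the top and bottom faces.
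Put the other top ends on the circle $\{r=1,\ h=1\}$ and the other bottom ends on $\{r=1,\ h=-1\}$, all at distinct angles.
Extend these $2(p-1)$ ends radially to $r=2$, and close them up in $\{r\geq2\}$.
We obtain a knotted arc with its ends on the axis.

Replace the $p-1$ upper radial segments by horizontal spirals which make $k$ turns as $r$ goes from $1$ to $2$.
This turns them rigidly $k$ times around the first top strand.
With the appropriate direction, it therefore inserts $k$ full twists on all $p$ strands, and the arc now represents $T_{p,q}$.
Slant the lower radial segments slightly, so that they are transverse to the radial directions.
The projection to the horizontal plane has exactly $(p-1)^{2}k$ crossings in the annulus $\{1\leq r\leq2\}$.

Continue the two ends along the axis until they leave a round ball containing the rest of the arc, and then along two opposite horizontal rays.
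Rotating the ball $n$ times about the axis gives a motion picture of $\tau^{n}T_{p,q}$.
Over the annulus, a triple point occurs exactly when a crossing passes one of the two rays, that is, $2(p-1)^{2}k$ times per turn.
Elsewhere the motion does not depend on $k$.
After a perturbation into general position, the number of triple points there per turn is bounded in terms of $p$ and $s$.
Since $s<p$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:knot}
For each odd $N\geq3$, there is a knot $K$ with determinant $N$ and $c(K)\leq3\log_{2}N+4$.
\end{lemma}

\begin{proof}
Write $N=\sum_{i=0}^{m}d_{i}4^{m-i}$ with $0\leq d_{i}\leq3$ and $m=\lfloor\log_{4}N\rfloor$.
We build a signed planar graph on vertices $v_{0},\dots,v_{2m+1}$.
For $1\leq i\leq m$, join $v_{2i}$ to $v_{2i-1}$ by one negative edge and to $v_{2i+1}$ by two positive edges.
Then join the vertices to $v_{0}$ so that the sum of the signs is $0$ at $v_{2i}$ $(i\geq1)$ and $d_{i}$ at $v_{2i+1}$.
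This needs at most four edges at $v_{1}$, one at each $v_{2i}$, and at most two at each other vertex.
There are at most $6m+4$ edges in all.

This graph is the checkerboard graph of a link diagram.
Its Goeritz matrix, with $v_{0}$ deleted, is tridiagonal.
The diagonal is $(d_{0},0,d_{1},0,\dots,d_{m})$, and the off-diagonal entries have absolute values $1,2,1,2,\dots$.
The leading principal minors satisfy $\Delta_{2i}=-\Delta_{2i-2}$ and $\Delta_{2i+1}=d_{i}\Delta_{2i}-4\Delta_{2i-1}$.
Hence $\Delta_{2m+1}=(-1)^{m}N$.
A link with odd determinant is a knot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Combine Theorem \ref{thm:weight} and Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Let $K$ be the knot of Lemma \ref{lem:knot}.
Since $N$ is prime, Lemma \ref{lem:unit} shows that $\tau^{2}K$ has a non-zero weight.
By \eqref{eq:length} and \eqref{eq:satoh}, $l(\zeta_{N})\leq4c(K)\leq12\log_{2}N+16$.
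Also, $\zeta_{N}$ is non-zero on some cycle, so Theorem \ref{thm:log}, with the one-point $R_{N}$-set, gives $l(\zeta_{N})\geq\log_{2}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Combine Theorem \ref{thm:lower_bridge} and \eqref{eq:satoh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotic}]
We have $c(T_{p,q})\leq(p-1)q$.
For $n,q\geq5$, Theorem \ref{thm:torus} and \eqref{eq:satoh} give
\[
 \Big(1-\frac2q-\frac2n\Big)^{2}\leq\frac{p\;t(\tau^{n}T_{p,q})}{2nq(p-1)^{2}}\leq1+\min\Big\{\frac{C_{p}}q,\ \frac1{p-1}\Big\}.
\]
Both sides tend to $1$ uniformly in $p$.
Letting $p\to\infty$ as well shows that the constant $2$ in \eqref{eq:satoh} cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
The upper bound is \eqref{eq:satoh}.
If $\kappa>0$, then $\kappa\geq1/42$, and Theorem \ref{thm:torus} gives $t(\tau^{n}T_{p,q})\geq n\,c(T_{p,q})/882$.
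The case $p=n=2$ is contained in Theorem \ref{thm:bridge}.
Only seven triples $(p,q,n)$ remain, so it suffices to know that $t>0$ for them.
An $S^{2}$-knot with $t=0$ is a ribbon knot \cite{Yaj1964}, and $\tau^{n}K$ is not ribbon when $K$ is non-trivial and $n\geq2$ \cite{Coc1983}.
The bound for the trefoil is the case $(p,q)=(2,3)$ of Theorem \ref{thm:torus}.
\end{proof}

\end{document}
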